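\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\pos}{\mathit{pos}}
\newcommand{\state}{\mathit{state}}
\newcommand{\rev}{\mathit{rev}}

\begin{document}
\title{Real-Time Dictionary Matching Needs a Lag}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In online dictionary matching we preprocess a set of patterns of total length $n$ over an alphabet of size $\sigma$. A text then arrives one character at a time, and we must tell at which positions a pattern ends. The Aho--Corasick automaton takes constant amortized time per character. In near-linear space, the best worst-case bound known for general alphabets is $O(\log\log\sigma)$, and it has been open whether constant time is possible. We show that it is not, and we determine how late the answers must be for it to become possible. If each answer may lag $\lambda$ characters behind the text and the structure occupies $S\ge n$ words of $w$ bits, then the optimal worst-case time per character is
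\[
\Theta\left(\log\left(2+\frac{\min\{\log\sigma,\ (\log n)/(\lambda+1)\}}{\log(Sw/n)}\right)\right).
\]
The upper bound is deterministic. The lower bound holds in the cell-probe model, even with bounded error. In particular, with logarithmic words, near-linear space and a polynomial alphabet, constant time per character is possible if and only if the lag is $\Omega(\log n/\log\log n)$.
\end{abstract}

\section{Introduction}

A long line of work in string matching replaces amortized time bounds by bounds that hold for every character. An algorithm with constant worst-case time per character is called \emph{real-time}. One pattern can be matched in real time \cite{Galil}, in linear space over any integer alphabet \cite{CJPS}. Real-time text indexing over such alphabets was achieved very recently \cite{KN}.

This paper is about \emph{online dictionary matching}. We preprocess a dictionary of $d$ patterns, of length at most $m$ each and at most $n$ in total, over an alphabet of size $\sigma$. A \emph{matcher} then receives a text one character at a time, and must decide for each position $i$ whether some pattern ends at $i$. It has \emph{lag} $\lambda$ if this answer is given before character $i+\lambda+1$ arrives. The usual online problem is the case $\lambda=0$. The classical solution is the Aho--Corasick automaton \cite{AC}. It uses $O(n)$ words and constant amortized time, but one character may trigger $\Theta(m)$ failure transitions. Buffering the text gives constant worst-case time, at the price of a lag of $O(m)$.

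Our main result is the exact trade-off between space, lag and worst-case time. Write $\lg x=\log(2+x)$. For space $S$ and word size $w$, put
\begin{equation}\label{eq:ab}
a=\log\frac{Sw}{n},\qquad \beta=\min\left\{\log\sigma,\ \frac{\log n}{\lambda+1}\right\}.
\end{equation}
We prove that the optimal time per character is $\Theta(\lg(\beta/a))$ (Theorems~\ref{thm:upper} and~\ref{thm:lower}). For $w=\Theta(\log n)$ and any space between $n$ and $n\log^{O(1)}n$, this has three consequences.
\begin{itemize}
\item Without lag, the time is $\Theta(\lg(\log\sigma/\log\log n))$. Real-time matching is thus possible only for polylogarithmic alphabets.
\item For $\sigma=n^{\Omega(1)}$, the time remains $\Theta(\log\log n)$ for every lag up to $\log^{1-\varepsilon}n$, where $\varepsilon>0$ is any constant.
\item For $\sigma=n^{\Omega(1)}$, constant time is possible exactly when $\lambda=\Omega(\log n/\log\log n)$.
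\end{itemize}

The worst-case time per character has been studied in \cite{CFPSS,KPR,GP}, always without lag. Kopelowitz, Porat and Rozen \cite{KPR} obtained $O(\log\log\sigma)$ time in succinct space. In the streaming model, Clifford et al.\ \cite{CFPSS} obtained $O(\log\log(d+m))$ time. Golan and Porat \cite{GP} improved this to $O(\log\log\sigma)$, which is real-time for constant alphabets. We know of no earlier superconstant lower bound. Ours applies to succinct and streaming algorithms too, and shows that the times of \cite{KPR,GP} are optimal in near-linear space once $\log\sigma\ge(\log\log n)^{1+\varepsilon}$. A lag has been traded for time in another problem, sliding-window indexing, by Bille et al.\ \cite{BFGPS}. Table~\ref{tab} compares the bounds.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Algorithm & Space (in words) & Lag & Time per character\\
\hline
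\cite{AC} & $O(n)$ & $0$ & $O(m)$\\
\cite{AC}, buffered & $O(n)$ & $O(m)$ & $O(1)$\\
\cite{CFPSS}, Monte Carlo & $O(d\log m)$ & $0$ & $O(\log\log(d+m))$\\
\cite{KPR} & succinct & $0$ & $O(\log\log\sigma)$\\
\cite{GP}, Monte Carlo & $O(d\log m)$ & $0$ & $O(\log\log\sigma)$\\
\cite{GP}, Monte Carlo & $O(d\sigma^\varepsilon\log m/\varepsilon)$ & $0$ & $O(1/\varepsilon)$\\
\hline
This paper & $O(n)$ & $O(\log n/\log w)$ & $O(1)$\\
This paper & $O(S)$ & $\lambda$ & $\Theta(\lg(\beta/a))$\\
\hline
\end{tabular}
\caption{Worst-case bounds for online dictionary matching}\label{tab}
\end{table}

The lower bound is the harder half. It builds on the predecessor lower bounds of P\u{a}tra\c{s}cu and Thorup \cite{PT06,PT07}, which show that one search costs $\Omega(\log\log n)$ probes. That alone says nothing about a lag of $\log\log n$ or more, since the matcher can spread one search over the lag. We therefore make $\lambda+1$ consecutive characters trigger one search each. The searches are arranged along a path of a butterfly graph, as in P\u{a}tra\c{s}cu's lower bound for rectangle stabbing \cite{Pat}, so they share almost all of their input. The main new step is to prove that their costs nevertheless add up.

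We assume $2\le\sigma\le n\le S$ and $\log S\le w\le n$. Logarithms are in base $2$. The upper bound is for the word RAM with multiplication. Its preprocessing takes polynomial time, which we do not try to optimize. The lower bound is for the cell-probe model, in which only reads of the $S$ preprocessed cells are counted. The matcher may keep any amount of private memory between characters, so writes are free. It may also share a free random string with the preprocessing. For each dictionary, text and position, it may err with probability $1/3$.

Section~\ref{sec:basic} collects the tools we use. Section~\ref{sec:ds} describes the data structure and Section~\ref{sec:lb} gives the lower bound. Section~\ref{sec:end} concludes. Two longer proofs are in the appendices.

\section{Basic components}\label{sec:basic}

We need two tools for the upper bound and one for the lower bound.

\subsection{Rank queries on sets of integers}

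The \emph{rank} of an integer $x$ in a set $B$ is the number of elements of $B$ that are at most $x$.

\begin{lemma}\label{lem:pred}
Let $B$ consist of $q$ integers from a universe of size $qU\le 2^{O(w)}$, where $w\le q^{O(1)}$. Rank queries on $B$ can be answered in worst-case time
\begin{enumerate}
\item $O(\lg(\log U/\log w))$, using $O(q\log 2U)$ bits \cite{BN};
\item $O(\lg(\log U/\log(sw/q)))$, using $O(s)$ words, for any $s\ge q$ \cite{PT06}.
\end{enumerate}
\end{lemma}

The cited structures find the predecessor of $x$. An indexable dictionary \cite{RRR} of $O(q\log 2U)$ bits converts it into its rank in constant time. We will apply the lemma to many sets at once.

\begin{lemma}\label{lem:many}
Suppose we are given $O(n)$ nonempty sets $B\subseteq\{1,\dots,N_B\}$, with $N_B\le n^{O(1)}$ and $\sum_B|B|\log(2N_B/|B|)=O(n\log n)$. They can be stored in $O(S)$ words so that a rank query on $B$ takes time $O(\lg(\log(N_B/|B|)/a))$.
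\end{lemma}
\begin{proof}
Put $B$ in group $i=\lceil\log(N_B/|B|)\rceil$. There are $O(\log n)$ groups. Lay the sets of group $i$ side by side, giving $B$ an interval of length $2^i|B|$, and append a dummy set of $\lceil n/\log n\rceil$ elements in the same way. This gives $q_i$ integers in a universe of size $2^iq_i$, with $\sum_iq_i(i+1)=O(n\log n)$. For each $B$ we record where its interval starts and how many integers precede it.

If $S\le nw^3$, then $a\le4\log w$ and part 1 of Lemma~\ref{lem:pred} suffices. Otherwise we use part 2 with $s=\max\{q_i,S/\log n\}$. Then $\log(sw/q_i)\ge\log(S/(nw))-O(1)=\Omega(a)$.
\end{proof}

\subsection{Directed acyclic word graphs}

Call two substrings of the patterns \emph{equivalent} if their occurrences in the patterns end at the same set of positions. The directed acyclic word graph (DAWG) has a node for each class. It has an edge labeled $c$ from the class of $u$ to the class of $uc$ whenever $uc$ is a substring.

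\begin{lemma}[\cite{Blumer}]\label{lem:dawg}
The DAWG of a set of strings of total length $n$ has $O(n)$ nodes and edges.
\end{lemma}

With perfect hashing \cite{FKS}, an edge of the DAWG or of the Aho--Corasick trie can be followed in constant worst-case time.

\subsection{Hashing a distribution}

The following is a form of the leftover hash lemma \cite{ILL}.

\begin{lemma}\label{lem:hash}
Let $\mu$ be a measure on a finite set, with total mass $|\mu|\le1$ and with $\mu(u)\le\theta$ for every element $u$. If $h$ is a uniformly random function from this set to $\{1,\dots,R\}$, then
\[
\mathbb{E}_h\sum_{i=1}^R\bigl|\mu(h^{-1}(i))-|\mu|/R\bigr|\le\sqrt{R\theta}.
\]
\end{lemma}
\begin{proof}
Each $\mu(h^{-1}(i))$ has mean $|\mu|/R$ and variance at most $\sum_u\mu(u)^2/R\le\theta/R$.
\end{proof}

\section{The data structure}\label{sec:ds}

Following Belazzougui \cite{Bel}, we number the states of the automaton in suffix-lexicographic order, so that a transition becomes a rank query. We store both ends of the range of each state, which removes the failure transitions. We then process the text in blocks. Inside a block, the rank queries take place in ranges that keep shrinking, as in backward search \cite{FM}, and their costs telescope.

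\subsection{State representation}

Let $P$ be the set of prefixes of the patterns, including the empty string $\epsilon$. For a string $X$, let $\state(X)$ be its longest suffix in $P$. This determines the longest pattern that is a suffix of $X$. Since $P$ is closed under prefixes, $\state(XY)=\state(\state(X)Y)$.

We compare strings from their last character backwards, a proper suffix being smaller than the whole string. Let $\top$ be a new character, larger than all others.

\begin{definition}
Let $E=P\cup\{\top p:p\in P\}$. For a string $X$ over the alphabet, $\pos(X)$ is the number of elements $e\in E$ with $e\le X$.
\end{definition}

A string $p\in P$ is a suffix of $X$ if and only if $p\le X<\top p$. Hence $\pos(X)$ determines $\state(X)$. We store a table that maps $\pos(X)$ to $\state(X)$. For each $p\in P$ we store $\pos(p)$ and the longest pattern that is a suffix of $p$. We also store the ordinary Aho--Corasick automaton. All of this takes $O(n)$ words.

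\subsection{Transitions on one character}

Apart from the smallest element $\epsilon$ and the largest element $\top$, each element of $E$ has the form $ec$, with $e\in E$ and $c$ in the alphabet. Represent it by the pair $(c,i)$, where $i$ is the rank of $e$ in $E$. This is the transition dictionary of \cite{Bel}, built on $E$ instead of $P$.

We have $ec'\le Xc$ if and only if $c'<c$, or $c'=c$ and $e\le X$. So $\pos(Xc)$ is one plus the rank of $(c,\pos(X))$ among the pairs, ordered lexicographically. There are $|E|-2$ pairs in a universe of size $\sigma|E|$, and Lemma~\ref{lem:many} gives the following.

\begin{lemma}\label{lem:one}
In $O(S)$ words, $\pos(Xc)$ can be computed from $\pos(X)$ and $c$ in time $O(\lg(\log\sigma/a))$.
\end{lemma}

\subsection{Transitions on a block}

Fix a block length $\kappa\le\lceil\log n\rceil$. For a string $u$, let $E_u$ be the set of elements of $E$ that have $u$ as a suffix, and let $r_u$ be the number of elements of $E_u$ that are at most $Xu$. Thus $r_\epsilon=\pos(X)$.

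The strings with suffix $u$ form an interval of the order, and this interval contains $Xu$. So if $E_u\ne\emptyset$, then $\pos(Xu)$ is $r_u$ plus the number of elements of $E$ that precede $E_u$. Let $B_{u,c}$ be the set of ranks, within $E_u$, of those $e\in E_u$ with $ec\in E$. Then $|B_{u,c}|=|E_{uc}|$, and $r_{uc}$ is the rank of $r_u$ in $B_{u,c}$.

Two substrings $u,u'$ are equivalent exactly when $E_u=E_{u'}$. We can therefore attach the number of elements preceding $E_u$ to a node of the DAWG, and the set $B_{u,c}$ to an edge. We store the sets $B_{u,c}$ with $|u|<\kappa$, once per edge, using Lemma~\ref{lem:many}.

\paragraph{Space.}
There are $O(n)$ sets, by Lemma~\ref{lem:dawg}. The size $|E_{uc}|$ is at most twice the number of occurrences of $uc$ in the patterns. Charge $2\log(2|E_u|/|E_{uc}|)$ to each such occurrence. The occurrences that start at one position of one pattern have lengths $1,2,\dots$, up to at most $\kappa$. Their charges telescope to at most $2(\kappa+\log|E|)$. The total is $O(n\log n)$, as Lemma~\ref{lem:many} requires.

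\paragraph{Time.}
Let $p$ be the state before a block, and let $u_i$ be the first $i$ characters of the block. We take $X=p$ and follow the block in the DAWG. As long as $E_{u_i}\neq\emptyset$, one rank query gives $r_{u_i}$, and hence $\state(pu_i)$. The numbers $\log(|E_{u_{i-1}}|/|E_{u_i}|)$ sum to at most $\log|E|$. As $\lg$ is concave and increasing, the queries take total time $O(\kappa\lg(\log n/(\kappa a)))$.

Once $E_{u_i}=\emptyset$, no element of $P$ has $u_i$ as a suffix, and the same holds for all later $i$. Then $\state(pu_i)=\state(u_i)$. We obtain these states by running the ordinary automaton on the block, starting from its root. This takes $O(\kappa)$ time in the worst case. We have proved the following lemma.

\begin{lemma}\label{lem:block}
In $O(S)$ words, given the state before a block of $\kappa\le\lceil\log n\rceil$ characters, the states after all of its characters can be computed in time $O(\kappa\lg(\log n/(\kappa a)))$.
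\end{lemma}

\subsection{Putting things together}

If $\beta=\log\sigma$, we use Lemma~\ref{lem:one}. Otherwise we use Lemma~\ref{lem:block} with $\kappa=\min\{\lfloor\lambda/2\rfloor+1,\lceil\log n\rceil\}$. The work for a block is spread over the arrival of its last character and the next $\kappa-1$ arrivals. The lag is then at most $2\kappa-2\le\lambda$.

\begin{theorem}\label{thm:upper}
There is a deterministic matcher with lag $\lambda$ that uses $O(S)$ words and $O(\lg(\beta/a))$ worst-case time per character, where $a$ and $\beta$ are given by \eqref{eq:ab}. It reports the longest pattern ending at each position.
\end{theorem}

The other patterns ending at a position can be listed in constant time each, through the output links of the automaton.

\section{The lower bound}\label{sec:lb}

Fix a matcher with lag $\lambda$ and $S$ cells that makes at most $t$ probes per character. We first define a search problem that needs many probes. We then build a dictionary and a text that contain $k=\lambda+1$ such searches. Finally we show that one of them can be solved with $O(t)$ probes.

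\subsection{Parameters}

Clearly $t\ge1$, so we may assume that $\beta/a$ exceeds a large constant. Let $L$ be the largest multiple of $4$ with $16^La\le\beta$. Then $L$ is large too, and $L=\Theta(\lg(\beta/a))$. We will prove that $t>L/400$.

Note that $k\le\log n\le w$ and $a\ge\log w\ge\log\beta\ge4L$. Let $K_0$ be the largest power of two that is at most $n/(2\log^2n)$. For $0\le i\le L$, set
\[
\gamma=L\lceil a\rceil,\qquad N=2^\gamma K_0,\qquad \alpha_i=8^i\gamma,\qquad K_i=2^{-\alpha_i}N.
\]
We have $\gamma\ge4L^2$, $2^\gamma\ge w^L$, and $S\le N\le n^2$. We pad the memory to $N$ cells.

\subsection{A single search}

Let $\ell_0=0$ and $\ell_i=4(7\alpha_{i-1}+\ell_{i-1})$, so that $\ell_i=7\gamma(8^i-4^i)\le7\alpha_i$. We define random trees of height $i$, each with a distribution on $\ell_i$-bit \emph{keys}.

\begin{definition}
A random tree of height $0$ is a leaf that holds a uniform bit. Its key and its \emph{word} are empty. A random tree of height $i\ge1$ consists of the following independent parts:
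\begin{itemize}
\item a uniform number $r\in\{1,2,3,4\}$, and a uniform string $g$ of $(r-1)\ell_i/4$ bits;
\item a random tree of height $i-1$ for each label $e\in\{0,1\}^{7\alpha_{i-1}}$.
\end{itemize}
A random key of this tree is $g\,e\,y'f$. Here $e$ is uniform, $y'$ is a random key of subtree $e$, and $f$ is a uniform string that brings the length to $\ell_i$. The word of a leaf of subtree $e$ is $ge$ followed by its word in that subtree.
\end{definition}

The part $ey'$ is the $r$-th quarter of the key, and we call it the \emph{active quarter}. Exactly one leaf word is a prefix of a key. The bit of that leaf is the \emph{answer} to the key. Over the choice of both the tree and the key, the key is uniform and independent of the numbers $r$ along its path.

\begin{definition}\label{def:scheme}
The input of a \emph{scheme of height $i$} is a list of $K_i$ independent random trees of height $i$. The scheme has public coins $\rho$, independent of the input and the query. From the input and $\rho$ it builds a memory of $N$ cells of $w$ bits, and an \emph{advice} string $\pi$ of entropy $H(\pi\mid\rho)\le2^{-2\alpha_i}N$.

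A query $(v,y)$ consists of a uniform index $v$ and a random key $y$ of tree $v$. The query algorithm sees $v,y,\rho,\pi$ and private coins. Before making any probe, it declines or accepts. If it accepts, it makes its probes and outputs a bit. The \emph{gain} is the probability of accepting and giving the right answer, minus that of accepting and giving the wrong one.
\end{definition}

\begin{lemma}\label{lem:single}
A scheme of height $L$ that makes at most $L/4$ probes has gain less than $1/5$.
\end{lemma}

This is a distributional form of the predecessor bounds of \cite{PT06,PT07}. The nested instances, the advice and the option to decline all come from their cell-probe elimination. We need the statement for this particular distribution, so Appendix~\ref{app:single} gives a complete proof.

\subsection{The dictionary and the text}

Put $\alpha=\alpha_L$, $\ell=\ell_L$, $K=K_L$ and $b=14\alpha L$. For large $L$ we have $\ell+b\le15\alpha L\le\beta/2$. It follows that
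\[
k(\ell+b)\le\tfrac12\log n\le\log K\qquad\text{and}\qquad 2+2^{\ell+b}\le\sigma .
\]
We use the characters $0$ and $1$, and $2^{\ell+b}$ further characters, which we call \emph{large} and identify with strings of $\ell+b$ bits.

There are $k$ \emph{levels}. An \emph{index} of level $j$ is a tuple
\[
v=(z,\ x_1,\dots,x_{j-1},\ c_j,\dots,c_k).
\]
Here $z$ is a string of $\log K-k(\ell+b)$ bits, each $x_i$ is a string of $\ell+b$ bits, and each $c_i$ is a large character. So each level has $K$ indices. For every level $j$ and index $v$ we draw an independent random tree $D_j[v]$ of height $L$. For every leaf of $D_j[v]$ with bit $1$ and word $\omega$, the dictionary contains the pattern
\[
\rev(z\,x_1\cdots x_{j-1}\,\omega)\ c_kc_{k-1}\cdots c_j ,
\]
where $\rev$ denotes reversal. A level has $K_0$ leaves, and a pattern has length at most $\log K+k\le2\log n$. The total length is therefore at most $n$.

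To draw the text, choose $z,c_1,\dots,c_k$ uniformly. Then, for $j=1,\dots,k$ in turn, let $v_j=(z,x_1,\dots,x_{j-1},c_j,\dots,c_k)$ and let $y_j$ be a random key of $D_j[v_j]$. If $j<k$, also choose a uniform \emph{pad} $p_j$ of $b$ bits and put $x_j=y_jp_j$. The text is
\[
Q=\rev(z\,x_1\cdots x_{k-1}\,y_k)\ c_kc_{k-1}\cdots c_1\ 0^\lambda .
\]
We call the part before $c_k$ its \emph{binary part}.

Consider a pattern that ends at the position of $c_j$. It is a nonempty binary string followed by large characters, so its large characters are exactly $c_k,\dots,c_j$. It therefore comes from $D_j[v_j]$, and its word is a prefix of $y_j$. This proves the following.

\begin{lemma}\label{lem:answer}
A pattern ends at the position of $c_j$ if and only if the answer to $y_j$ in $D_j[v_j]$ is $1$.
\end{lemma}

\subsection{Isolating one level}

After the binary part, the matcher makes at most $2kt$ probes, and by then it has answered all $k$ searches. Seen from level $j$, the query is $(v_j,y_j)$ and the rest of the text is noise that we are free to choose. If the address of a probe is hard to predict from $(v_j,y_j)$, we can choose the noise so that the probe falls in a small sample of cells given as advice. Only the predictable probes must really be made. Suppose now that a probe is predictable from two levels $j<j'$. Then either its cell is shared by many queries and can be given as advice, or the probe reveals much of the pad $p_j$. The latter can happen for only a few levels.

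\begin{lemma}\label{lem:isolate}
If $t\le L/400$, there is a scheme of height $L$ that makes at most $L/4$ probes and has gain at least $1/5$.
\end{lemma}

The proof is in Appendix~\ref{app:isolate}. Its use of a sample of cells is related to cell sampling \cite{PTW}, and its choice of the noise to message compression \cite{CR}.

\subsection{Putting things together}

Lemmas~\ref{lem:single} and~\ref{lem:isolate} give $t>L/400$.

\begin{theorem}\label{thm:lower}
Every randomized matcher with lag $\lambda$ that uses $S$ cells of $w$ bits, and errs with probability at most $1/3$ at each position, makes $\Omega(\lg(\beta/a))$ probes per character in the worst case. This holds even if all patterns have length $O(\log n)$.
\end{theorem}

\section{Concluding remarks}\label{sec:end}

Theorems~\ref{thm:upper} and~\ref{thm:lower} match for all $S\ge n$. Below linear space the lower bound still applies with $S=n$, but our block transitions use $\Theta(n)$ words. This leaves two questions. The first is whether constant time with lag $O(\log n/\log\log n)$ is possible in $O(n\log\sigma)$ bits for every $\sigma$. The second is whether it is possible in the $O(d\log m)$ words of the streaming algorithms.

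\appendix

\section{Proof of Lemma~\ref{lem:single}}\label{app:single}

Let $\delta=2^{-\gamma/2}$ and $\varepsilon_\tau=(8L)^{\tau+1}\delta$. Consider a scheme of height $i\le L$ that makes at most $\tau$ probes and accepts with probability $p$. We prove by induction on $\tau$ that
\begin{equation}\label{eq:gain}
\text{gain}\ \le\ 4^\tau2^{-i}p+\varepsilon_\tau .
\end{equation}
For $i=L$ and $\tau=L/4$, the right side is at most $2^{-L/2}+2^{-L^2}<1/5$, because $\gamma\ge4L^2$.

\paragraph{The advice says little about the queried tree.}
The trees are independent given $\rho$. So the mutual information between $\pi$ and tree $v$, given $\rho$ and $v$, is at most $H(\pi\mid\rho)/K_i\le2^{-\alpha_i}$. In the \emph{fresh experiment} we replace tree $v$ by an independent one after $\pi$ has been computed, and draw the key from the new tree. By Pinsker's inequality, the law of $(\rho,\pi,v,\text{tree }v,y)$ changes by at most $\delta$ in total variation.

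In the fresh experiment the answer is independent of all that the algorithm sees before probing. So a scheme without probes has gain at most $2\delta$, which proves \eqref{eq:gain} for $\tau=0$. For $\tau\ge1$ and $i=0$, the bound is trivial. Assume from now on that $\tau,i\ge1$, and that every accepting run makes a probe. Let $A$ be the address of the first probe.

\paragraph{Sharp probes.}
Fix $\rho,\pi,v$. For a string $x$ of at most $\ell_i$ bits, let $F(u\mid x)$ be the probability of accepting with $A=u$, when the key is $x$ followed by uniform bits.

Let $1\le d\le i$. The path of the query passes through a node of height $i-d+1$. The active quarter of this node occupies an interval of $y$. There are $4^d$ possible intervals, and they are pairwise disjoint. Let $y_d^-$ be the prefix of $y$ that stops just before the interval, and $y_d^+$ the prefix that stops at its end. Writing $\alpha'=\alpha_{i-d}$, call an accepting run \emph{sharp at depth $d$} if
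\[
F(A\mid y_d^-)<2^{-5\alpha'}\qquad\text{and}\qquad F(A\mid y_d^+)>2^{-4\alpha'}.
\]

In the fresh experiment, $y$ is uniform and the interval is uniform among the $4^d$ possibilities, independently of $y,\rho,\pi,v$ and the private coins. Take two possible intervals $I$ and $I'$, with $I$ on the left, and condition on the part of $y$ before $I'$. Fewer than $2^{4\alpha'}$ cells meet the second inequality for $I$. A cell that meets the first inequality for $I'$ equals $A$ with conditional probability below $2^{-5\alpha'}$. So the run is sharp for both intervals with probability at most $2^{-\alpha'}\le\delta^2$.

Thus, except with probability $16^d\delta^2\le\delta$, the run is sharp for at most one of the $4^d$ intervals. Returning to the real experiment costs another $2\delta$, so
\[
\Pr[\text{sharp at depth }d]\le4^{-d}p+3\delta .
\]
For an accepting run, let $d^*$ be the least depth at which it is not sharp, or $i+1$ if there is none. For $1\le d\le i+1$ we obtain
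\begin{equation}\label{eq:tail}
\Pr[\text{accept and }d^*=d]\le4^{1-d}p+3\delta .
\end{equation}
Let $G_d$ be the contribution of these runs to the gain.

\paragraph{Removing the first probe.}
Fix $d\le i$ and keep $\alpha'=\alpha_{i-d}$. We build a scheme of height $i-d$ that makes at most $\tau-1$ probes. Its public coins are:
\begin{itemize}
\item the old coins $\rho$;
\item the values $r$ and $g$ in the top $d$ layers of $K_i$ random trees of height $i$;
\item a random function $h$ from the cells to $\{1,\dots,2^{3\alpha'}\}$, and a uniform element $m$ of this range.
\end{itemize}
The $K_{i-d}$ input trees are hung below these layers, and the old scheme builds its memory and advice $\pi$ for the result.

Each node of height $i-d+1$ determines an index $v$ and a prefix $y_d^-$. Call a cell $u$ \emph{listed} if $F(u\mid y_d^-)\ge2^{-5\alpha'}$ for at least one such node. The listed cells are determined by $\pi$ and the public coins. Their number is at most $K_{i-d+1}2^{5\alpha'}=2^{-3\alpha'}N$. The new advice consists of $\pi$, the contents of the listed cells, and the contents of the cells in $h^{-1}(m)$. Given the new coins, its entropy is at most
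\[
2^{-2\alpha_i}N+2w\,2^{-3\alpha'}N\le2^{-2\alpha'}N .
\]

A query to the new scheme determines $v$ and $y_d^+$, and has the same answer as the corresponding old query. The rest of the old key is uniform and independent of everything else. Let $\xi$ consist of this rest and the old private coins. Without probing, the algorithm can compute $A$ and test whether $d^*=d$, for every value of $\xi$.

It draws $\xi$, and declines unless the old run accepts with $d^*=d$. If $A$ is listed, it keeps $\xi$. Otherwise it redraws $\xi$, conditioned on the old run accepting with $d^*=d$, with $A$ unlisted and $h(A)=m$. If this event is empty, it declines. It then follows the old run, reading the first cell from the advice.

For an unlisted cell $u$, let $\mu(u)$ be the probability over $\xi$ of accepting with $A=u$ and $d^*=d$. Such a run is not sharp at depth $d$, although $F(u\mid y_d^-)<2^{-5\alpha'}$. So if $\mu(u)>0$, then $\mu(u)\le F(u\mid y_d^+)\le2^{-4\alpha'}$. After averaging over $m$, the redrawing gives each hash class the mass $2^{-3\alpha'}|\mu|$ in place of its mass under $\mu$. It preserves the proportions inside each class. By Lemma~\ref{lem:hash}, this changes the measure on accepted values of $\xi$ by at most $2^{-\alpha'/2}\le\delta$ in $L_1$ norm, on average over $h$.

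The gain of the new scheme is therefore at least $G_d-\delta$. By \eqref{eq:tail}, it accepts with probability at most $4^{1-d}p+4\delta$.

\paragraph{Summing over the depths.}
For $d\le i$, the induction hypothesis gives
\begin{align*}
G_d&\le4^{\tau-1}2^{d-i}(4^{1-d}p+4\delta)+\varepsilon_{\tau-1}+\delta\\
&\le2^{-d}\cdot4^\tau2^{-i}p+\varepsilon_{\tau-1}+(4^\tau+1)\delta .
\end{align*}
By \eqref{eq:tail}, we also have $G_{i+1}\le2^{-(i+1)}\cdot4^\tau2^{-i}p+3\delta$. The sum of all $G_d$ is at most
\[
4^\tau2^{-i}p+L\varepsilon_{\tau-1}+L(4^\tau+1)\delta+3\delta\le4^\tau2^{-i}p+\varepsilon_\tau .
\]
This proves \eqref{eq:gain}. \qed

\section{Proof of Lemma~\ref{lem:isolate}}\label{app:isolate}

Let $D$ consist of the trees $D_1,\dots,D_k$ of all levels and the random string of the matcher. Put $X_j=(v_j,y_j)$. This variable ranges over a set of size $2^\ell K\le2^{6\alpha}N$. Let $A_1,\dots,A_T$ be the addresses probed after the binary part of $Q$, padded with dummy probes so that $T=2kt$. Set
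\[
\tau=L/4,\qquad R=2^{3\alpha},\qquad \theta=2^{-4\alpha},\qquad \Delta=2^{4\alpha L}.
\]
We will use that $T\le w^2$ and $2^\alpha\ge w^L$.

We first define a random process that charges probes to levels, and show that some level is rarely charged more than $\tau$ times. We then simulate the process for that level, making only the probes charged to it.

\subsection{Charging probes to levels}

Let $h=(h_1,\dots,h_T)$ be independent random functions from the cells to $\{1,\dots,R\}$. The process has $T$ steps. Step $s$ produces a \emph{message} $M_s\in\{1,\dots,R\}$, and may be \emph{charged} to some of the levels. The \emph{history} of level $j$ before step $s$ consists of $X_j$, the messages $M_{<s}$, and the pairs $(s',A_{s'})$ for the earlier steps $s'$ charged to $j$.

Suppose that the first $s-1$ steps have been defined. Given $D$ and $h_{<s}$, we make three definitions.
\begin{itemize}
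\item A cell $u$ is \emph{likely} for a history $\eta$ of positive probability if $\Pr[A_s=u\mid D,h_{<s},\eta]>\theta$.
\item For a message sequence $\mathbf m$ and a value $x$, the set $\Lambda^j_s(\mathbf m,x)$ consists of the cells that are likely for some history of level $j$ with $X_j=x$, messages $\mathbf m$ and at most $\tau$ charges.
\item A cell is \emph{common} for $\mathbf m$ if it belongs to $\Lambda_s^j(\mathbf m,x)$ for more than $\Delta$ pairs $(j,x)$.
\end{itemize}
Step $s$ is as follows. If $A_s$ is common for $M_{<s}$, then $M_s$ is a fresh uniform value and no level is charged. Otherwise $M_s=h_s(A_s)$, and the step is charged to every level that has at most $\tau$ earlier charges and for whose history $A_s$ is likely. A level \emph{overflows} if it receives $\tau+1$ charges.

A history has at most $1/\theta$ likely cells. Given $x$ and $\mathbf m$, a history is specified by choosing a step and a likely cell for each successive charge. Hence
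\begin{equation}\label{eq:lambda}
|\Lambda_s^j(\mathbf m,x)|\le(2T/\theta)^{\tau+1}\le2^{5\alpha(\tau+1)}\le2^{2\alpha L}.
\end{equation}
By double counting, the number of cells that are common for $\mathbf m$ is at most
\begin{equation}\label{eq:common}
k\cdot2^{6\alpha}N\cdot2^{2\alpha L}/\Delta=k\,2^{6\alpha-2\alpha L}N .
\end{equation}

\subsection{Some level rarely overflows}

Write $M=(M_1,\dots,M_T)$. Call level $j$ \emph{exposed} if some step is charged both to $j$ and to a level $j'>j$.

Let $s$ be such a step. Then $A_s\in\Lambda_s^j(M_{<s},X_j)$. Since $A_s$ is not common, $(j',X_{j'})$ is one of at most $\Delta$ pairs $(j',x)$ with $A_s\in\Lambda_s^{j'}(M_{<s},x)$. Moreover, $X_{j'}$ contains the pad $p_j$. So if $j$ is exposed, $p_j$ belongs to a list that is determined by $(D,h,M,X_j)$. By \eqref{eq:lambda}, this list has size at most $T\,2^{2\alpha L}\Delta\le2^{b/2}$. For $j<k$ it follows that
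\[
H(p_j\mid D,h,M,X_j)\le1+b-\tfrac b2\Pr[j\text{ is exposed}].
\]
Let $Y_j$ consist of everything drawn for the text before $p_j$. It determines $X_j$, and $p_j$ is uniform and independent of $(D,h,Y_j)$. Therefore
\[
\tfrac b2\Pr[j\text{ is exposed}]-1\le I(p_j;M\mid D,h,Y_j).
\]
By the chain rule, the right sides sum to at most $H(M)\le T\log R=6\alpha kt$. Level $k$ is never exposed. So the expected number of exposed levels is at most
\[
\frac{2k+12\alpha kt}{14\alpha L}\le\frac{kt}{L}.
\]

Each step is charged to at most one level that is not exposed. Hence at most $T/(\tau+1)\le8kt/L$ such levels overflow. In total, the expected number of overflowing levels is at most $9kt/L$. We fix a level $j$ that overflows with probability at most $9t/L\le9/400$.

\subsection{The query of that level is almost uniform}

We claim that $(D_1,\dots,D_{i-1},v_i)$ is within total variation distance $(i-1)2^{-b/2}$ of the law in which $v_i$ is uniform and independent of the trees. This is clear for $i=1$.

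The index $v_{i+1}$ arises from $v_i$ by replacing $c_i$ with $y_ip_i$. Suppose that $v_i$ is uniform and independent of the trees, and fix its part other than $c_i$. Given $D_i$, the law of $y_i$ is the average of the key distributions of $2^{\ell+b}$ independent trees. In each of them, the probability of a given key has mean $2^{-\ell}$ and variance at most $2^{-\ell}$. So the expected $L_1$ distance between the average and the uniform law is at most
\[
2^\ell\sqrt{2^{-\ell}/2^{\ell+b}}=2^{-b/2}.
\]
The claim follows by induction and the triangle inequality.

Consequently, $(D,X_j)$ is within distance $k2^{-b/2}$ of the law in which $X_j$ is a query to $D_j$ in the sense of Definition~\ref{def:scheme}.

\subsection{The scheme}

The input of the scheme is $D_j$. Its public coins are the rest of $D$, the functions $h$, and a uniform message sequence $\mathbf m^0=(m_1^0,\dots,m_T^0)$. Its memory is that of the matcher.

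\paragraph{Advice.}
The advice has three parts.
\begin{enumerate}
\item For each of the $2^{-b}K$ possible binary parts, the contents of the cells that the matcher probes while reading it. This takes at most $2^{-b}K\,tw\log n$ bits.
\item For each $s$, the contents of the cells in $h_s^{-1}(m_s^0)$. This takes $Tw\,2^{-3\alpha}N$ bits in expectation.
\item For each $s$, and each sequence $\mathbf m$ that differs from $\mathbf m^0_{<s}$ in at most $\tau$ places, the addresses and contents of the cells that are common for $\mathbf m$.
\end{enumerate}
The third part has at most $T(TR)^\tau\le T2^{\alpha L}$ lists. The bound \eqref{eq:common} on their length is at least $1$, since $N\ge2^b$, and an address takes at most $2w$ bits. So this part takes at most $8wTk\,2^{6\alpha-\alpha L}N$ bits, including separators. Each of the three amounts is at most $2^{-2\alpha}N/3$, so the advice has the entropy allowed by Definition~\ref{def:scheme}.

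\paragraph{Queries.}
Given a query $X_j$, the algorithm accepts and generates a history of level $j$ step by step. At step $s$, with history $\eta$, it computes
\[
\mu(u)=\Pr[A_s=u\mid D,h_{<s},\eta]
\]
and draws a cell $u$ from $\mu$.
\begin{itemize}
\item If $u$ is likely and not common, it probes $u$, records the charge $(s,u)$, and sets $M_s=h_s(u)$.
\item Otherwise it makes no probe and sets $M_s=m_s^0$.
\end{itemize}
After step $T$ it draws a text from the law of $Q$ given $D$, $h$ and the final history. It outputs the answer of the matcher for the position of $c_j$ in this text. It gives up, and outputs $0$, if it would need charge number $\tau+1$ or if its history has probability zero. It thus makes at most $\tau$ probes.

\paragraph{The algorithm can compute these laws.}
The probability of a text given $D$ is proportional to $\prod_i\Pr[y_i\mid D_i[v_i]]$. The factor for $i=j$ is the same for all texts with the given $X_j$. So the law of $Q$ given $D$ and $X_j$ does not depend on $D_j$, and the algorithm knows it.

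The algorithm maintains a weight for every candidate text. For each candidate of positive weight it also maintains the private state of the matcher, which is initially known from part 1 of the advice. These data determine $\mu$. The messages so far differ from $\mathbf m^0$ only at charged steps, so part 3 provides the common cells.

After step $s$, the algorithm multiplies the weight of each candidate by the probability that this candidate produces the recorded outcome. If the step was charged with cell $u$, this factor is $1$ if $A_s=u$ and $0$ otherwise. If the step was not charged, the factor is
\begin{itemize}
\item $1/R$ if $A_s$ is common;
\item $1$ if $A_s$ is neither common nor likely, and $h_s(A_s)=m_s^0$;
\item $0$ otherwise.
\end{itemize}
Whenever the factor is positive, the content of $A_s$ is known, from the probe or from part 3 or part 2 of the advice. So the algorithm can advance the matcher on every remaining candidate.

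\paragraph{The gain.}
Fix $D$, $h_{<s}$ and a history of positive probability with at most $\tau$ charges. The function $h_s$ and the value $m_s^0$ are independent of these. Each charged outcome has the same probability in the scheme as in the process.

Let $\mu_0$ be the mass of the common cells. Let $\mu_1$ be the restriction of $\mu$ to the cells that are neither common nor likely. The uncharged outcome with message $m$ has probability
\[
\mu_0/R+\mu_1(h_s^{-1}(m))\ \text{ in the process,}\qquad \mu_0/R+|\mu_1|/R\ \text{ in the scheme.}
\]
By Lemma~\ref{lem:hash}, the two steps differ by at most $\sqrt{R\theta}=2^{-\alpha/2}$ in total variation, on average over $h_s$. Stop both experiments when level $j$ overflows. Adding up over the steps, the two laws of $(D,h,\text{history})$ are then within distance $k2^{-b/2}+T2^{-\alpha/2}\le1/100$.

In the process, redrawing $Q$ given $D$, $h$ and the final history changes neither $X_j$ nor the joint law of $(D,Q)$. By Lemma~\ref{lem:answer}, the answer of the matcher on the redrawn text is the answer to $y_j$ with probability at least $2/3$. The scheme is therefore correct with probability at least
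\[
\frac23-\frac9{400}-\frac1{100}>\frac35 .
\]
It always accepts, so its gain is at least $1/5$. \qed

\end{document}
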